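\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\LARG}{\mathrm{LARG}}
\newcommand{\cB}{\overline B}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\inj}{inj}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\core}{core}
\DeclareMathOperator{\sign}{sign}

\begin{document}

\title{Geometric random graphs and Rado sets in Riemannian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Take a countable dense subset of a metric space, and join the pairs at distance less than $\delta$ independently with probability $p$. The set is \emph{Rado} if the isomorphism type of the resulting graph is almost surely constant. We decide, for every complete Riemannian manifold and every $\delta$, whether a typical set is Rado. In dimension at least two, this happens exactly when the manifold is a single closed $\delta$-ball. Otherwise two independent graphs are almost surely non-isomorphic.

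We then show that the abstract graph determines a closed manifold of dimension at least two, and the positions of the vertices in it, up to isometry. This holds for every $\delta$ below the injectivity radius outside a discrete set. There are no exceptions below one eighteenth of the convexity radius, whatever the curvature and the dimension. As a consequence, on a closed manifold the conjecture of Mainkar and Schmidt holds for bijections that preserve one distance in both directions, with at most finitely many exceptional distances.
\end{abstract}
\maketitle

\section{Introduction}

Suppose that each pair of positive integers is made an edge independently with probability $p\in(0,1)$. By a theorem of Erd\H{o}s and R\'enyi \cite{er}, the outcome is almost surely isomorphic to the \emph{Rado graph} $R$. This is the only countable graph that is \emph{existentially closed}: given disjoint finite sets of vertices $A$ and $B$, some further vertex is adjacent to all of $A$ and none of $B$.

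Bonato and Janssen \cite{bj} placed this construction in a metric space. Given a countable dense set $V$ and a threshold $\delta>0$, the \emph{local area random graph} $\LARG(V,\delta,p)$ has vertex set $V$, and each pair at distance less than $\delta$ is joined independently with probability $p$. For a fixed $\delta$, we call $V$ \emph{Rado} if two independent samples are almost surely isomorphic, and \emph{strongly non-Rado} if they are almost surely non-isomorphic. Two questions have guided the subject. In which spaces is a typical set Rado? And can the space be recovered from the graph?

Most of the known answers concern normed spaces. Typical subsets of $\ell_\infty^d$ are Rado \cite{bj}, and Balister, Bollob\'as, Gunderson, Leader and Walters \cite{bbglw} proved that typical subsets of every other finite-dimensional normed space are strongly non-Rado. Bonato, Janssen and Quas \cite{bjq,bjq2} found Rado sets in $c$, $c_0$ and $C[0,1]$. They also showed in \cite{bjq} that the graph determines a Banach space up to isometry. See \cite{bwz,wtl} for further work in infinite dimensions. Angel and Spinka \cite{as} treated circles: if the length $L$ exceeds $2\delta$, then typical sets are Rado when $L/\delta$ is rational and strongly non-Rado otherwise, and $L$ can be read off from the graph. Ben-Neria, Kaplan and Zou \cite{bkz} studied which geometric quantities are visible in the first-order theory of the graph.

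We take up both questions for Riemannian manifolds. All manifolds below are smooth, connected, complete and without boundary, and \emph{closed} means compact. The \emph{radius} of $M$ is $\rad(M)=\inf_x\sup_y d(x,y)$, which may be infinite. The first question has a complete answer.

\begin{theorem}\label{one}
Let $M$ be a Riemannian manifold of dimension at least $2$, let $\delta>0$, and let $\mu$ be an absolutely continuous, fully supported probability measure on $M$. For $\mu^\N$-almost every countable set $V$ and every $p\in(0,1)$, the following hold.
\begin{enumerate}
\item If $\rad(M)\le\delta$, then $V$ is Rado, and $\LARG(V,\delta,p)$ is almost surely isomorphic to $R$.
\item If $\rad(M)>\delta$, then $V$ is strongly non-Rado.
\end{enumerate}
\end{theorem}

Together with \cite{bj,as}, this lists all Riemannian manifolds whose typical sets are Rado. They are the line, the circles whose length is a rational multiple of $\delta$, and the manifolds of radius at most $\delta$.

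We turn to the second question. Graph distance determines metric distance up to an error comparable to $\delta$. In a Banach space this error is negligible at large scales, which is the basis of the argument in \cite{bjq}. A closed manifold has no large scales. Nor can one estimate volumes by counting vertices, since an isomorphism type retains no record of the order in which they were sampled. Nevertheless the graph determines the metric exactly.

Write $\inj(M)$ and $\conv(M)$ for the injectivity and convexity radii, and recall that $\conv(M)\le\frac12\inj(M)$. Geometric $\delta$-graphs and general position are defined in Sections~\ref{sec:gec} and~\ref{sec:core}. For $V$ sampled as in Theorem~\ref{one}, almost surely $V$ is in general position and $\LARG(V,\delta,p)$ is a geometric $\delta$-graph.

\begin{theorem}\label{two}
Let $M$ be a closed Riemannian manifold of dimension at least $2$. There is a set
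\[
E(M)\subseteq\big[\tfrac1{18}\conv(M),\,\inj(M)\big),
\]
with no accumulation point other than possibly $\inj(M)$, such that the following holds for every $\delta\in(0,\inj(M))\setminus E(M)$.

Let $N$ be any Riemannian manifold, and let $G$ and $H$ be geometric $\delta$-graphs on countable dense subsets of $M$ and $N$ in general position. Then every isomorphism from $G$ to $H$ extends to an isometry from $M$ onto $N$.
\end{theorem}

The range $\delta<\inj(M)$ cannot be enlarged in general. On a round sphere the injectivity radius equals the radius, and at that threshold the graph is $R$. The set $E(M)$ is defined explicitly in Section~\ref{sec:periodic}. It is empty if the geodesic flow has a dense orbit, and it has no element below $\conv(M)$ if $M$ has no conjugate points. Huang, Jiradilok and Mossel \cite{hjm} reconstruct Riemannian distances statistically in a different model, where the graph is finite and the edge probability varies with the distance.

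Behind Theorem~\ref{two} is a statement that does not mention graphs.

\begin{theorem}\label{three}
Let $M$ be a closed Riemannian manifold of dimension at least $2$, and let $\delta\in(0,\inj(M))\setminus E(M)$.
\begin{enumerate}
\item If $N$ is a Riemannian manifold and $f\colon M\to N$ is a bijection such that $d(x,y)\le\delta$ if and only if $d(f(x),f(y))\le\delta$, then $f$ is an isometry.
\item If $\delta<\conv(M)$ and $f\colon M\to M$ is a bijection such that $d(x,y)=\delta$ if and only if $d(f(x),f(y))=\delta$, then $f$ is an isometry.
\end{enumerate}
In particular, \textup{(2)} holds for all but finitely many $\delta<\conv(M)$.
\end{theorem}

Results of this kind begin with the theorem of Beckman and Quarles \cite{bq} for Euclidean space. Berestovski\u{\i} \cite{ber} and Andreev \cite{and} proved analogues for classes of $\mathrm{CAT}(0)$ spaces, solving a problem of A.~D.~Alexandrov. Mainkar and Schmidt \cite{ms} conjectured that, in dimension at least $2$, a self-map of a Riemannian manifold that preserves one distance $\delta<\conv(M)$ is an isometry. For bijections as in (2), they proved this in three cases: when $M$ is two-point homogeneous and $\delta<\frac23\conv(M)$; when the geodesic flow is periodic with period incommensurable with $\delta$; and when a second such distance, incommensurable with $\delta$, is also preserved. Theorem~\ref{three} applies to every closed manifold. It makes no claim about non-bijective maps or non-compact manifolds.

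The proofs run as follows. A graph isomorphism induces a homeomorphism between the centres of maximal $\delta$-balls (Section~\ref{sec:core}), and homeomorphisms that preserve $\delta$-balls are automatically smooth (Section~\ref{sec:smooth}). This leads to Theorem~\ref{one} in Section~\ref{sec:one}. In the setting of Theorem~\ref{two}, the metric of $N$ then gives a quadratic tensor on $M$ that is $\delta$-periodic along every geodesic. The main step, in Section~\ref{sec:periodic}, shows that such a tensor is constant along geodesics. Theorems~\ref{two} and~\ref{three} are deduced in Section~\ref{sec:two}.

Unless stated otherwise, we rescale so that $\delta=1$. We write $B_r(x)$ and $\cB_r(x)$ for open and closed balls, omitting $r$ when it is $1$, and $S(x)=\{y\colon d(x,y)=1\}$. The dimension of $M$ is $n$. We use standard facts about cut loci, Jacobi fields and geodesic flows; see \cite{pat} for the last of these.

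\section{Geometrically existentially closed graphs}\label{sec:gec}

Let $V$ be a countable dense subset of $M$. A graph on $V$ is \emph{geometrically existentially closed} if, for all disjoint finite $A,B\subseteq V$ and every non-empty open set $O\subseteq\bigcap_{a\in A}B_\delta(a)$, some vertex in $O\setminus(A\cup B)$ is adjacent to all of $A$ and none of $B$. If in addition every edge has length less than $\delta$, it is a \emph{geometric $\delta$-graph}.

\begin{theorem}[\cite{bj}]\label{random}
For $p\in(0,1)$, the graph $\LARG(V,\delta,p)$ is almost surely a geometric $\delta$-graph.
\end{theorem}

Indeed, it suffices to consider $O$ in a countable base. Each such $O$ contains infinitely many candidates, which succeed independently with probability at least $p^{|A|}(1-p)^{|B|}$.

Extending terminology from \cite{as}, we call $A\subseteq V$ \emph{small} if each finite subset of $A$ lies in some open unit ball. Every set $V\cap B(x)$ is small. Conversely, every small set $A$ lies in a closed unit ball, because the compact sets $\cB(a)$, $a\in A$, have the finite intersection property. A bijection between two vertex sets is a \emph{ball map} if both it and its inverse take small sets to small sets.

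\begin{lemma}\label{iso}
In a geometric $1$-graph, the neighbours of a vertex $x$ are dense in $B(x)$. Every isomorphism between geometric $1$-graphs is a ball map.
\end{lemma}

\begin{proof}
For the first statement take $A=\{x\}$ in the definition. For the second, note that a finite set of vertices lies in an open unit ball if and only if it has a common neighbour.
\end{proof}

\section{Random infinite sets and maximal balls}\label{sec:core}

A set $V\subseteq M$ is in \emph{general position} if every sphere of radius $\delta$ contains only finitely many of its points. This plays the part of the integer distance free condition of \cite{bj,bjq}.

\begin{lemma}\label{typical}
For $\mu$ as in Theorem~\ref{one}, $\mu^\N$-almost every $V$ is dense and in general position.
\end{lemma}

\begin{proof}
Almost surely $V$ meets every member of a countable base. The $(n+1)$-tuples that lie on a common unit sphere belong to the image of the smooth map
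\[
(x,v_0,\dots,v_n)\mapsto(\exp_xv_0,\dots,\exp_xv_n),
\]
where the $v_i$ are unit vectors at $x$. The domain has dimension $n+(n+1)(n-1)<n(n+1)$, so the image is null in $M^{n+1}$. Hence almost surely no unit sphere contains more than $n$ points of $V$.
\end{proof}

When $\delta$ is large, one $\delta$-ball may properly contain another. Define $\core(M)$ to be the set of $x$ such that $\cB(x)$ is not properly contained in a closed unit ball. Note that $\rad(M)>1$ if and only if no closed unit ball is all of $M$.

\begin{lemma}\label{centre}
\textup{(1)} If $\rad(M)>1$ and $\cB(x)=\cB(z)$, then $x=z$.

\textup{(2)} If $r<\inj(M)$ and $\cB_r(x)\subseteq\cB_r(z)$, then $x=z$.
\end{lemma}

\begin{proof}
(1) Take a point $a$ outside the ball, and let $y$ be a nearest point of the ball to $a$. Then $d(a,x)=d(a,y)+1=d(a,z)$. So both $x$ and $z$ are obtained by continuing a minimizing geodesic from $a$ to $y$ for one more unit.

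(2) If $x\ne z$, continue the minimizing geodesic from $z$ through $x$ to a length slightly greater than $r$. Its endpoint is in $\cB_r(x)$ but not in $\cB_r(z)$.
\end{proof}

\begin{lemma}\label{interior}
If $\rad(M)>1$, then $\core(M)$ has non-empty interior.
\end{lemma}

\begin{proof}
Let $\nu$ be a finite measure with positive continuous density and finite first moment. Put
\[
\Psi(x)=\int d\big(y,\cB(x)\big)\,d\nu(y)=\int\max\{d(x,y)-1,0\}\,d\nu(y).
\]
This function is continuous and proper, so it has a minimum at some $x_0$. Enlarging the ball strictly decreases $\Psi$, so $x_0\in\core(M)$.

Suppose that $x_0$ is not an interior point. Then there are $x_j\to x_0$ and $z_j\ne x_j$ with $\cB(x_j)\subseteq\cB(z_j)$. The sequence $(z_j)$ is bounded, and each limit point $z$ satisfies $\cB(x_0)\subseteq\cB(z)$. So $z_j\to x_0$ by Lemma~\ref{centre}. Working in a chart and passing to a subsequence, assume that $(z_j-x_j)/|z_j-x_j|\to e$.

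Let $\Omega$ be the set of points outside both $\cB(x_0)$ and the cut locus of $x_0$. It is open and non-empty. For $y\in\Omega$, let $u(y)$ be the initial direction of the minimizing geodesic from $x_0$ to $y$. Then $d(\cdot,y)$ is smooth near $x_0$, with gradient $-u(y)$ at $x_0$. The inclusion of balls gives $d(z_j,y)\le d(x_j,y)$ for large $j$, and hence $\langle u(y),e\rangle\ge0$.

Spheres and cut loci are null sets, so we may differentiate $\Psi$ at its minimum by dominated convergence. This gives $\int_\Omega\langle u(y),e\rangle\,d\nu(y)=0$. Therefore $\langle u(y),e\rangle=0$ throughout $\Omega$. This is impossible, since $u(\Omega)$ is a non-empty open subset of the unit sphere.
\end{proof}

\begin{lemma}\label{induced}
Let $M$ and $N$ have radius greater than $1$. Let $V\subseteq M$ and $W\subseteq N$ be dense and in general position, and let $\theta\colon V\to W$ be a ball map. There is a unique homeomorphism $\hat\theta\colon\core(M)\to\core(N)$ such that, for $x\in\core(M)$ and $y\in V$,
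\begin{equation}\label{eq:induced}
d(x,y)<1\ \Longrightarrow\ d(\hat\theta x,\theta y)\le1,
\qquad
d(x,y)>1\ \Longrightarrow\ d(\hat\theta x,\theta y)\ge1 .
\end{equation}
Its inverse is the map induced by $\theta^{-1}$.
\end{lemma}

\begin{proof}
Fix $x\in\core(M)$. Since $\theta(V\cap B(x))$ is small, there is $x'\in N$ with
\begin{equation}\label{eq:xprime}
\theta(V\cap B(x))\subseteq\cB(x').
\end{equation}
For any such $x'$, choose $x''$ with $\theta^{-1}(W\cap B(x'))\subseteq\cB(x'')$. By general position, all but finitely many points of $V\cap B(x)$ are mapped into the open ball $B(x')$, and so they lie in $\cB(x'')$. Thus $\cB(x)\subseteq\cB(x'')$, and $x''=x$. We have shown that \eqref{eq:xprime} implies
\begin{equation}\label{eq:back}
\theta^{-1}(W\cap B(x'))\subseteq\cB(x).
\end{equation}

Suppose that $x_1'$ and $x_2'$ both satisfy \eqref{eq:xprime}. By \eqref{eq:back} and general position, all but finitely many points of $W\cap B(x_1')$ come from $B(x)$, and so they lie in $\cB(x_2')$. By symmetry the two closed balls are equal, and $x_1'=x_2'$. So $x'$ is unique, and we call it $\hat\theta x$. It lies in $\core(N)$, because the centre of a larger ball would also satisfy \eqref{eq:xprime}.

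The inclusions \eqref{eq:xprime} and \eqref{eq:back} give \eqref{eq:induced}, and they show that $\theta^{-1}$ induces the inverse map. Finally, if $x_j\to x$ in $\core(M)$, then $(\hat\theta x_j)$ is bounded and each of its limit points satisfies \eqref{eq:xprime}. So $\hat\theta$ is continuous, and likewise its inverse.
\end{proof}

\section{Smoothness of maps that preserve balls}\label{sec:smooth}

From now on $n\ge2$. A pair $(x,y)$ is \emph{regular} if $d(x,y)=1$ and $y$ is not in the cut locus of $x$. If $\cB(x)\ne M$, then $x$ belongs to a regular pair: take $y$ on a minimizing geodesic from $x$ to a point outside the ball.

Near a regular pair, $d$ is smooth, and $\Sigma=\{d=1\}$ is a smooth hypersurface in $M\times M$ that bounds $\{d\le1\}$. On $\Sigma$, let $\xi(x,y)$ and $\eta(x,y)$ be the differentials of $d$ in the first and second variables. Each of $\xi$ and $\eta$ is a local diffeomorphism from $\Sigma$ to the unit cotangent bundle.

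We will use the following observation several times. Let $(x_0,y_0)$ be regular, and let $z_0\in S(y_0)$ be close to $x_0$ but different from it. Then $\eta(x_0,y_0)$ and $\eta(z_0,y_0)$ are linearly independent. So for $x$ near $x_0$ and $z$ near $z_0$, the spheres $S(x)$ and $S(z)$ meet near $y_0$, and they do so transversally.

\begin{lemma}\label{side}
Let $(x,y)$ be regular and let $d(x,y')=1$. Suppose that, for all $z$ near $x$, $d(z,y)>1$ implies $d(z,y')\ge1$. Then $y'=y$.
\end{lemma}

\begin{proof}
Let $u$ and $u'$ be initial directions of minimizing geodesics from $x$ to $y$ and to $y'$. If $u\ne u'$, move from $x$ in the direction $u'-u$. By the first variation formula, the distance to $y$ increases and the distance to $y'$ decreases, contrary to the hypothesis.
\end{proof}

\begin{lemma}\label{kernel}
Let $(x_0,y_0)$ be regular, let $U$ and $Y$ be small neighbourhoods of $x_0$ and $y_0$, and let $m\in\N$. There are a neighbourhood $U'$ of $x_0$ and a smooth matrix-valued kernel $K(x,z)$ on $U'\times U$, compactly supported in $z$, with the following property. Let $P$ and $Q$ be bounded measurable fields of homogeneous polynomials of degree $m$ on the cotangent spaces over $U$ and $Y$. If
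\[
P_x(\xi(x,y))=Q_y(\eta(x,y))\quad\text{for almost every }(x,y)\in\Sigma\cap(U\times Y),
\]
then $P_x=\int K(x,z)P_z\,dz$ for almost every $x\in U'$. If the threshold varies near $1$, then $K$ may be chosen to depend smoothly on it.
\end{lemma}

\begin{proof}
Choose $z_0\in S(y_0)\cap U$ as in the observation above. Let $\chi_2\ge0$ be a smooth function that is positive at $z_0$ and supported close to $z_0$. Let $\chi_1$ be a similar function at $y_0$, with support so small that $S(y)$ meets $\{\chi_2>0\}$ for every $y$ in it.

A homogeneous polynomial is determined by its values on any non-empty open subset of the sphere. So for $x$ near $x_0$,
\[
(A,A')\mapsto\int_{S(x)}A(\xi(x,y))\,A'(\xi(x,y))\,\chi_1(y)\,dy
\]
is an inner product on the homogeneous polynomials of degree $m$, and it depends smoothly on $x$. Inverting its Gram matrix expresses $P_x$ as an integral of the values $P_x(\xi)=Q_y(\eta)$. We argue in the same way at $y$, using $\chi_2$. This gives, almost everywhere,
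\[
P_x=\int_{S(x)}K_1(x,y)Q_y\,dy,\qquad Q_y=\int_{S(y)}K_2(y,z)P_z\,dz,
\]
where $K_1$ and $K_2$ are smooth and contain the factors $\chi_1(y)$ and $\chi_2(z)$.

By Fubini's theorem we may substitute the second formula into the first for almost every $x$. On the support of the integrand, the projection
\[
\{(x,y,z)\colon d(x,y)=d(z,y)=1\}\longrightarrow\{(x,z)\}
\]
is a submersion, because $\eta(x,y)$ and $\eta(z,y)$ are independent. Integration along its fibres produces the smooth kernel $K$. The same functions $\chi_1,\chi_2$ serve for all thresholds near $1$, and each step is smooth in the threshold.
\end{proof}

\begin{theorem}\label{smooth}
Let $(x_0,y_0)$ and $(x_0',y_0')$ be regular pairs in $n$-dimensional manifolds $M$ and $N$. Let $f$ and $h$ be homeomorphisms from neighbourhoods of $x_0$ and $y_0$ onto neighbourhoods of $x_0'=f(x_0)$ and $y_0'=h(y_0)$. Suppose that $d(x,y)\le1$ if and only if $d(f(x),h(y))\le1$. Then $f$ and $h$ are smooth diffeomorphisms near $x_0$ and $y_0$.
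\end{theorem}

\begin{proof}
Near the given pairs, $f\times h$ maps $\Sigma$ onto the corresponding hypersurface $\Sigma'$ and preserves the sign of $d-1$. Let $\xi'(x,y)$ and $\eta'(x,y)$ be the two differentials of the distance of $N$ at $(f(x),h(y))$. A subscript $0$ denotes evaluation at $(x_0,y_0)$. We take differences of points in fixed charts, and $C$ is a constant that may change from line to line.

\smallskip
\emph{Step 1: transversal directions stay transversal.} Fix a vector $e$ with $\xi_0(e)>0$. We show that there is $c>0$ such that
\begin{equation}\label{eq:cone}
\xi_0'\big(f(x+te)-f(x)\big)\ge c\,|f(x+te)-f(x)|
\end{equation}
for all $x$ near $x_0$ and all small $t>0$. Let $x_j\to x_0$ and $t_j\downarrow0$, and suppose that the direction of $f(x_j+t_je)-f(x_j)$ converges to $e'$. It suffices to prove that $\xi_0'(e')>0$.

Let $y\in S(x_0)$ be close enough to $y_0$ that $\xi(x_0,y)(e)>0$, and choose $y_j\in S(x_j)$ with $y_j\to y$. For large $j$ we have $d(x_j+t_je,y_j)>1$, and so
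\[
d\big(f(x_j+t_je),h(y_j)\big)>1=d\big(f(x_j),h(y_j)\big).
\]
In the limit, $\xi'(x_0,y)(e')\ge0$. As $y$ varies, $h(y)$ covers a neighbourhood of $y_0'$ in $S(x_0')$, so $\xi'(x_0,y)$ covers a neighbourhood of $\xi_0'$ in the unit sphere. Hence $\xi_0'(e')>0$.

Next let $(x,y)$ and $(\tilde x,\tilde y)$ be points of $\Sigma$ tending to $(x_0,y_0)$. Put $\Delta f=f(\tilde x)-f(x)$ and $\Delta h=h(\tilde y)-h(y)$. Since both image pairs lie in $\Sigma'$,
\begin{equation}\label{eq:linear}
\xi_0'(\Delta f)+\eta_0'(\Delta h)=o\big(|\Delta f|+|\Delta h|\big).
\end{equation}
Statements \eqref{eq:cone} and \eqref{eq:linear} also hold with $f$ and $h$ interchanged, and with $(x_0,y_0)$ replaced by any nearby point of $\Sigma$.

\smallskip
\emph{Step 2: the maps are locally bi-Lipschitz.} Suppose that $f$ is not Lipschitz near $x_0$. Then there are $x_j,\tilde x_j\to x_0$ such that, with $t_j=|\tilde x_j-x_j|$,
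\[
|f(\tilde x_j)-f(x_j)|/t_j\to\infty .
\]
We may assume that the direction of $f(\tilde x_j)-f(x_j)$ converges to some $e'$. After moving $y_0$ slightly along $S(x_0)$, we may also assume that $\xi_0'(e')\ne0$.

Choose $z_0\in S(y_0)$ close to $x_0$ but different from it. Choose a vector $b$ on which neither $\eta(x_0,y_0)$ nor $\eta(z_0,y_0)$ vanishes, and a vector $e$ with $\xi(z_0,y_0)(e)>0$. Put
\[
z(\tau)=z_0+\tau e,\qquad T(\tau)=\xi'(z_0,y_0)\big(f(z(\tau))\big).
\]
By \eqref{eq:cone}, $T$ is increasing near $0$.

Fix a sufficiently small $\tau_0>0$. For $|\tau|\le\tau_0$ and large $j$, the implicit function theorem gives, in turn,
\[
y\in S(x_j)\cap S(z(\tau))\text{ near }y_0,\qquad
\tilde y=y+sb\in S(\tilde x_j),\qquad
z(\tilde\tau)\in S(\tilde y),
\]
with $|s|\le Ct_j$ and $|\tilde\tau-\tau|\le Ct_j$. Then
\begin{align*}
|f(\tilde x_j)-f(x_j)|&\le C\,|h(\tilde y)-h(y)|\\
&\le C\,|f(z(\tilde\tau))-f(z(\tau))|\\
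&\le C\,\big(T(\tau+Ct_j)-T(\tau-Ct_j)\big).
\end{align*}
The first inequality follows from \eqref{eq:linear} at $(x_0,y_0)$, since $\xi_0'(e')\ne0$. The second follows from \eqref{eq:linear} at $(z_0,y_0)$, together with \eqref{eq:cone} for $h$ in the direction $\pm b$. The third is \eqref{eq:cone} for $f$ at $(z_0,y_0)$.

Since $T$ is bounded, the integral of the last expression over $|\tau|\le\tau_0$ is at most $Ct_j$. So $|f(\tilde x_j)-f(x_j)|\le Ct_j$, a contradiction. The same argument applies to $h$, $f^{-1}$ and $h^{-1}$.

\smallskip
\emph{Step 3: the maps are smooth.} By Rademacher's theorem, $f$ and $h$ are differentiable almost everywhere near $x_0$ and $y_0$. Their derivatives are bounded and have bounded inverses. Define quadratic forms on covectors by
\[
P_x(\alpha)=|\alpha\circ Df(x)^{-1}|^2,\qquad Q_y(\alpha)=|\alpha\circ Dh(y)^{-1}|^2,
\]
where the norms are those of $N$. At almost every point of $\Sigma$ both derivatives exist, and $Df\times Dh$ maps $T\Sigma$ onto $T\Sigma'$. Hence there is a number $\kappa=\kappa(x,y)>0$ such that
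\begin{equation}\label{eq:conormal}
\xi'\circ Df=\kappa\,\xi,\qquad \eta'\circ Dh=\kappa\,\eta .
\end{equation}
As $\xi'$ and $\eta'$ are unit covectors, $P_x(\xi)=\kappa^{-2}=Q_y(\eta)$.

By Lemma~\ref{kernel}, $P$ agrees almost everywhere near $x_0$ with a smooth field. This field is positive definite, so it is dual to a smooth Riemannian metric $g'$. The derivative of the bi-Lipschitz map $f$ is almost everywhere a linear isometry from $g'$ to the metric of $N$. So $f$ locally preserves the corresponding distances. The Myers--Steenrod theorem \cite{myers} states that a distance-preserving bijection between Riemannian manifolds, complete or not, is a smooth diffeomorphism. This gives the conclusion for $f$, and by symmetry for $h$.
\end{proof}

\section{Proof of Theorem~\ref{one}: the manifolds whose typical sets are Rado}\label{sec:one}

The main point is that fixing finitely many vertices forces a ball map to fix all vertices in an open set.

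\begin{theorem}\label{finite}
Let $\rad(M)>1$, and let $V=\{v_1,v_2,\dots\}$ be dense and in general position. Let $\Gamma_j$ be the group of ball maps $V\to V$ that fix $v_1,\dots,v_j$. Then there are an index $j$ and a non-empty open set $O$ such that $\Gamma_j$ fixes $V\cap O$ pointwise.
\end{theorem}

\begin{proof}
By Lemma~\ref{interior}, there is a regular pair $(x_0,y_0)$ with $x_0$ in the interior of $\core(M)$. Choose coordinate neighbourhoods $U\subseteq\core(M)$ of $x_0$ and $Y$ of $y_0$, such that no point of $Y$ is in the cut locus of a point of $U$. Choose smaller neighbourhoods $U_0$ and $Y_0$, with compact closures in $U$ and $Y$, such that $S(y)$ meets $U_0$ for every $y\in\overline{Y_0}$.

For a ball map $\theta$, call $(y,y')$ a \emph{limit pair} if it lies in the closure of the graph of $\theta$. If $y\in Y$ and $x\in U$, then a limit pair satisfies
\begin{equation}\label{eq:limit}
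d(x,y)\le1\ \Longrightarrow\ d(\hat\theta x,y')\le1,
\qquad
d(x,y)\ge1\ \Longrightarrow\ d(\hat\theta x,y')\ge1 .
\end{equation}
When $d(x,y)\ne1$, this follows from \eqref{eq:induced}. When $d(x,y)=1$, we approach $x$ from either side of $S(y)$ and use the continuity of $\hat\theta$.

\begin{claim}\label{c0}
As $j\to\infty$, the distances $d(x,\hat\theta x)$ and $d(y,y')$ tend to $0$, uniformly over $\theta\in\Gamma_j$, $x\in\overline{U_0}$, and limit pairs $(y,y')$ of $\theta$ with $y\in\overline{Y_0}$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{c0}]
Let $\theta_j\in\Gamma_j$ and $x_j\to x\in U$. Each vertex of $B(x)$ is eventually fixed by $\theta_j$, and so it is eventually in $\cB(\hat\theta_jx_j)$. Thus $(\hat\theta_jx_j)$ is bounded, and each limit point $x'$ satisfies $\cB(x)\subseteq\cB(x')$. Since $x\in\core(M)$, we get $\hat\theta_jx_j\to x$.

Now let $(y_j,y_j')$ be a limit pair of $\theta_j$, with $y_j\to y\in\overline{Y_0}$. By \eqref{eq:limit} and the previous paragraph, $(y_j')$ is bounded. Each limit point $y'$ satisfies $d(x,y')\le1$ when $x\in U$ and $d(x,y)<1$, and $d(x,y')\ge1$ when $x\in U$ and $d(x,y)>1$. By continuity, $d(x,y')=1$ on $S(y)\cap U$. Lemma~\ref{side} gives $y'=y$. The claim follows by compactness.
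\end{proof}

Fix $j_0$ so large that, for $\theta\in\Gamma_{j_0}$, the points $\hat\theta x$ and $y'$ in Claim~\ref{c0} stay in fixed compact subsets of $U$ and $Y$. Applying \eqref{eq:limit} to both $\theta$ and $\theta^{-1}$, we find that
\begin{equation}\label{eq:sign}
\sign\big(d(x,y)-1\big)=\sign\big(d(\hat\theta x,y')-1\big)
\end{equation}
for $x\in U_0$ and limit pairs with $y\in Y_0$. The set $\hat\theta(U_0)$ is open, so Lemma~\ref{side} shows that each of $y$ and $y'$ determines the other. Therefore $\theta$ extends from $V\cap Y_0$ to a continuous injection $h_\theta$ on $Y_0$. By invariance of domain, $h_\theta$ is a homeomorphism onto an open set.

By \eqref{eq:sign}, Theorem~\ref{smooth} applies to $\hat\theta$ and $h_\theta$ at every point of $\Sigma\cap(U_0\times Y_0)$. So these maps are smooth diffeomorphisms on neighbourhoods of $x_0$ and $y_0$ that do not depend on $\theta$.

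\begin{claim}\label{c1}
There is a coordinate ball $D$ about $y_0$ on which $Dh_\theta\to I$ as $j\to\infty$, uniformly over $\theta\in\Gamma_j$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{c1}]
Let $\theta_j\in\Gamma_j$, and write $f_j=\hat\theta_j$ and $h_j=h_{\theta_j}$. They satisfy \eqref{eq:conormal}, with covectors $\xi_j',\eta_j'$ and a factor $\kappa_j$. By Claim~\ref{c0}, $\xi_j'\to\xi$ and $\eta_j'\to\eta$ uniformly.

Let $y_j\to y\in Y_0$, and let $A$ be a limit point of $Dh_j(y_j)/\|Dh_j(y_j)\|$. By \eqref{eq:conormal}, for each $x\in S(y)\cap U_0$ the covector $\eta(x,y)\circ A$ is a non-negative multiple of $\eta(x,y)$. These covectors fill an open subset of the sphere, so $A$ is a non-negative scalar. As $\|A\|=1$, we have $A=I$. The same reasoning applies to $f_j$. Thus, locally uniformly near $x_0$ and $y_0$,
\[
Df_j=\rho_j\,(I+o(1)),\qquad Dh_j=\sigma_j\,(I+o(1)),
\]
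where $\rho_j=\|Df_j\|$ and $\sigma_j=\|Dh_j\|$. Both equations in \eqref{eq:conormal} have the same factor $\kappa_j$, so $\rho_j(x)/\sigma_j(y)\to1$ uniformly for $(x,y)\in\Sigma$ near $(x_0,y_0)$.

Fix $y_*\in S(x_0)$ close to $y_0$ but different from it. For every $y$ in a small coordinate ball $D$ about $y_0$, there is a point of $S(y)\cap S(y_*)$ near $x_0$. Hence $\sigma_j(y)/\sigma_j(y_*)\to1$, and
\[
Dh_j=\sigma_j(y_*)\,(I+o(1))\quad\text{uniformly on }D.
\]
Integrate along a segment in $D$. Since $h_j$ tends uniformly to the identity, $\sigma_j(y_*)\to1$.
\end{proof}

We finish with the classical argument that excludes small subgroups, as in \cite{bm}. Let $O$ be a smaller ball concentric with $D$. Choose $j$ so that every $\theta\in\Gamma_j$ satisfies $h_\theta(O)\subseteq D$ and $\|Dh_\theta-I\|\le\frac12$ on $D$. Let $\theta\in\Gamma_j$ and $y\in V\cap O$, and put $u=\theta y-y$. Every power $\theta^k$ lies in $\Gamma_j$, so
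\[
|\theta^{k+1}y-\theta^ky-u|=|h_{\theta^k}(y+u)-h_{\theta^k}(y)-u|\le\tfrac12|u| .
\]
Summing gives $|\theta^ky-y|\ge\frac k2|u|$. As $\theta^ky\in D$ for all $k$, we conclude that $u=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{one}]
By Lemma~\ref{typical}, we may assume that $V$ is dense and in general position.

If $\rad(M)\le1$, then $M=\cB(z)$ for some $z$. The sphere $S(z)$ is null, so almost surely $V\subseteq B(z)$. Every geometric $1$-graph on $V$ is then existentially closed, and (1) follows from Theorem~\ref{random}.

For (2) we use the counting argument of \cite{bj,bbglw}. Take $j$ and $O$ from Theorem~\ref{finite}, and shrink $O$ to have diameter less than $1$. Two ball maps that agree on $v_1,\dots,v_j$ agree on the infinite set $V_0=V\cap O$. So only countably many injections $\iota\colon V_0\to V$ are restrictions of ball maps.

Let $G$ and $H$ be independent samples. By Theorem~\ref{random} and Lemma~\ref{iso}, almost surely every isomorphism $G\to H$ is a ball map. Given $H$ and $\iota$, an isomorphism extending $\iota$ prescribes whether each of the infinitely many pairs in $V_0$ is an edge of $G$. This event has probability $0$. Summing over $\iota$ completes the proof.
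\end{proof}

\section{Tensors that are periodic along geodesics}\label{sec:periodic}

In this section $M$ is closed. Let $SM$ be its unit tangent bundle, with the Liouville measure. Let $\varphi_t$ be the geodesic flow and $X$ its generator. A function $q$ on $SM$ is \emph{quadratic} if $q(v)=\mathsf q(v,v)$ for a smooth symmetric $2$-tensor $\mathsf q$. In that case $Xq(v)=(\nabla_v\mathsf q)(v,v)$ is a homogeneous cubic polynomial on each fibre. We define
\[
E(M)=\big\{\delta\in(0,\inj(M))\colon\text{some quadratic $q$ satisfies }q\circ\varphi_\delta=q\text{ and }Xq\not\equiv0\big\}.
\]

\begin{theorem}\label{periodic}
Let $M$ be closed, with $n\ge2$.
\begin{enumerate}
\item Suppose that $\delta<\conv(M)$, and that for some $L>36\delta$ no geodesic segment of length $L$ has conjugate points. Then $\delta\notin E(M)$. In particular, this holds if $\delta<\frac1{18}\conv(M)$.
\item $E(M)$ has no accumulation point in $(0,\inj(M))$.
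\item If the geodesic flow has a dense orbit, then $E(M)$ is empty.
\end{enumerate}
\end{theorem}

The bound $\frac1{18}\conv(M)$ is sharp up to the constant. On the unit sphere in $\R^{n+1}$, the function $q(x,v)=x_1^2v_1^2$ has period $\pi/2=\conv(M)$ along geodesics, but $Xq\not\equiv0$.

For normal Jacobi fields along a geodesic, write $\omega(J,K)=\langle J',K\rangle-\langle J,K'\rangle$. This quantity is constant along the geodesic. In the absence of conjugate points, it can be bounded without reference to derivatives or to curvature.

\begin{lemma}\label{wronskian}
If a unit speed geodesic has no conjugate points on $[0,L]$, then all normal Jacobi fields $J,K$ along it satisfy
\[
|\omega(J,K)|\le\frac{2\pi}{L^2}\,\|J\|\,\|K\|,
\]
where $\|\cdot\|$ is the norm of $L^2[0,L]$.
\end{lemma}

\begin{proof}
Let $\alpha$ and $\beta$ be real functions vanishing at $0$ and $L$. The index form of $\alpha J+\beta K$ is non-negative. After an integration by parts using the Jacobi equation, this reads
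\[
\int_0^L|\alpha'J+\beta'K|^2\,ds+\omega(J,K)\int_0^L(\alpha\beta'-\alpha'\beta)\,ds\ge0 .
\]
Apply this with $\alpha+i\beta=\zeta$ and with $\alpha+i\beta=i\zeta$, where $\zeta(s)=e^{\pm2\pi is/L}-1$. In both cases the second integral is $\pm2\pi$. Adding the two inequalities, we get
\[
\frac{4\pi^2}{L^2}\big(\|J\|^2+\|K\|^2\big)\pm4\pi\,\omega(J,K)\ge0 .
\]
Now replace $(J,K)$ by $(aJ,K/a)$ and optimize over $a>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{periodic}]
(1) The last assertion follows from the first, because $\inj(M)\ge2\conv(M)$. For the first, rescale so that $\delta=1$ and $L>36$. Let $q$ be quadratic with $q\circ\varphi_1=q$, and put $w=Xq$. Then $w\circ\varphi_1=w$, and we must show that $w=0$.

Let $\lambda$ be the canonical contact form on $SM$. We identify $\ker\lambda$ at $v$ with the space of normal Jacobi fields along the geodesic $\gamma_v$ with initial vector $v$. Under this identification $d\lambda$ is $\omega$, the derivative of $\varphi_t$ shifts time by $t$, and the vectors tangent to the fibre are the fields that vanish at $0$. For a smooth function $a$ on $SM$, define a Jacobi field $J^a_v$ by
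\[
da(K)=\omega(K,J_v^a)\quad\text{for all }K\in\ker\lambda .
\]
Then $J_v^a(0)$ is the gradient $\nabla^{\mathrm v}a(v)$ of $a$ along the fibre, and
\begin{equation}\label{eq:shift}
J_v^{a\circ\varphi_t}(s)=J^a_{\varphi_tv}(s-t).
\end{equation}

We start from an identity of Pestov type; see \cite{psu} for the use of such identities in inverse problems. Put $\Theta=\lambda\wedge(d\lambda)^{n-1}$, which is a constant multiple of the Liouville measure. Evaluating on $X$ and a symplectic basis of $\ker\lambda$, we find that
\begin{align*}
d\big(w\,dq\wedge\lambda\wedge(d\lambda)^{n-2}\big)
&=dw\wedge dq\wedge\lambda\wedge(d\lambda)^{n-2}-w\,dq\wedge(d\lambda)^{n-1}\\
&=\Big(\frac{\omega(J^w,J^q)}{n-1}-w\,Xq\Big)\,\Theta .
\end{align*}
By Stokes' theorem,
\begin{equation}\label{eq:stokes}
(n-1)\int_{SM}w^2=\int_{SM}\omega(J^w_v,J^q_v)\,dv .
\end{equation}

Next we use periodicity. Fix $v$, and put $J_t=J_v^{q\circ\varphi_t}$. This is a loop of period $1$ in the space of Jacobi fields along $\gamma_v$, with derivative $\dot J_t=J_v^{w\circ\varphi_t}$. Let $\bar J=\int_0^1J_t\,dt$. Since $\int_0^1\dot J_t\,dt=0$, we may replace $J_t$ by $J_t-\bar J$ in the integral below. Lemma~\ref{wronskian}, followed by the Cauchy--Schwarz and Wirtinger inequalities, gives
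\[
\int_0^1\omega(\dot J_t,J_t)\,dt
\le\frac{2\pi}{L^2}\int_0^1\|\dot J_t\|\,\|J_t-\bar J\|\,dt
\le\frac1{L^2}\int_0^1\|\dot J_t\|^2\,dt .
\]
Integrate over $v$, and use \eqref{eq:shift}, \eqref{eq:stokes} and the invariance of the Liouville measure. Writing $\mathcal E(s)=\int_{SM}|J_v^w(s)|^2\,dv$, we obtain
\begin{equation}\label{eq:energy}
(n-1)\int_{SM}w^2\le\frac1{L^2}\int_0^1\!\!\int_0^L\mathcal E(s-t)\,ds\,dt\le\frac1L\sup_s\mathcal E(s).
\end{equation}

It remains to bound $\mathcal E$. By \eqref{eq:shift} and $w\circ\varphi_1=w$, it has period $1$. The convexity radius is at most the focal radius \cite[Theorem~2.6]{dib}. As $\conv(M)>1$, this means that the length of a normal Jacobi field vanishing at $0$ is non-decreasing on $[0,1]$. Any normal Jacobi field $J$ is the sum of one that vanishes at $0$ and one that vanishes at $1$. Hence $|J(s)|\le|J(0)|+|J(1)|$ on $[0,1]$, and so $\mathcal E(s)\le4\mathcal E(0)$ for all $s$.

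On each fibre, $w$ is a sum of spherical harmonics of degrees $1$ and $3$. The corresponding eigenvalues of the Laplacian on $S^{n-1}$ are at most $3(n+1)$, so
\[
\mathcal E(0)=\int_{SM}|\nabla^{\mathrm v}w|^2\le3(n+1)\int_{SM}w^2 .
\]
If $w\ne0$, then \eqref{eq:energy} now gives $L\le12(n+1)/(n-1)\le36$, a contradiction.

\smallskip
(2) Suppose that distinct $\delta_j\in E(M)$ converge to some $\delta\in(0,\inj(M))$. Let $q_j$ be corresponding quadratic functions, scaled so that $w_j=Xq_j$ has supremum norm $1$. The identity $w_j\circ\varphi_{\delta_j}=w_j$ is the hypothesis of Lemma~\ref{kernel} at threshold $\delta_j$, with $m=3$, $P=-w_j$ and $Q=w_j$. Cover $M$ by finitely many neighbourhoods supplied by that lemma at threshold $\delta$. It follows that $(w_j)$ is bounded in $C^1$.

Passing to a subsequence, $w_j$ converges uniformly to some $w\ne0$. Along each orbit, $w$ has period $\delta$ and mean zero. So there is an integer $k\ne0$ for which
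\[
F_j=\int_0^1e^{-2\pi ikt}\,w_j\circ\varphi_{t\delta_j}\,dt
\]
converges uniformly to a non-zero function. But $F_j\circ\varphi_s=e^{2\pi iks/\delta_j}F_j$, and these frequencies are distinct. So the $F_j$ are pairwise orthogonal in $L^2(SM)$, and they cannot have a non-zero limit.

\smallskip
(3) If $\delta\in E(M)$, then a Fourier coefficient as above gives a smooth $F\ne0$ with $XF=i\tau F$ for some real $\tau\ne0$. The function $|F|$ is invariant, so it is constant if there is a dense orbit. Then $\alpha=dF/(iF)$ is a closed $1$-form with $\alpha(X)=\tau$. The form $\alpha\wedge(d\lambda)^{n-1}=\tau\Theta$ is exact but has non-zero integral, which is impossible.
\end{proof}

\section{Proofs of Theorems~\ref{two} and~\ref{three}: the graph determines the manifold}\label{sec:two}

By Theorem~\ref{periodic}, the set $E(M)$ lies in $[\frac1{18}\conv(M),\inj(M))$ and can accumulate only at $\inj(M)$. Since $\conv(M)\le\frac12\inj(M)$, only finitely many of its elements are below $\conv(M)$. We now rescale so that $\delta=1$. Thus $1<\inj(M)$ and $1\notin E(M)$.

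\begin{proof}[Proof of Theorem~\ref{three}]
We first show that, for $r<\inj(M)$, a bijection $f\colon M\to N$ that preserves the relation $d\le r$ in both directions is a homeomorphism. Finitely many closed $r$-balls cover $N$, so $N$ is compact. Suppose that $x_j\to x$ and $f(x_j)\to f(z)$. Each $y\in B_r(x)$ satisfies $d(f(x_j),f(y))\le r$ for large $j$, and hence $d(z,y)\le r$. So $\cB_r(x)\subseteq\cB_r(z)$, and $z=x$ by Lemma~\ref{centre}. Thus $f$ is a continuous bijection between compact spaces, and so a homeomorphism.

\smallskip
(1) We now know that $f$ is a homeomorphism, so $N$ has dimension $n$. Let $x\in M$. As $\cB(f(x))\ne N$, there is a regular pair $(f(x),f(y))$. The point $f(y)$ is on the boundary of $\cB(f(x))$, so $y\in S(x)$. The pair $(x,y)$ is regular because $\inj(M)>1$. By Theorem~\ref{smooth}, $f$ is a smooth diffeomorphism.

Let $g$ be the metric of $M$, and let $g'$ be the pull-back of the metric of $N$, with distance $d'$. We must prove that $g'=g$. The hypersurface $\Sigma=\{d=1\}$ is the boundary of $\{d\le1\}=\{d'\le1\}$, so $d'=1$ on $\Sigma$. For $v\in SM$, write $v^\flat=g(v,\cdot)$ and put
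\[
q(v)=|v^\flat|_{g'}^2 .
\]
Then $q(v)=g(Av,v)$ and $g'(v,v)=g(A^{-1}v,v)$, where $A$ is a smooth field of positive self-adjoint operators. In particular $q$ is quadratic.

At the point $(\gamma_v(0),\gamma_v(1))$, the covector $(-v^\flat,(\varphi_1v)^\flat)$ is conormal to $\Sigma$. Join these two points by a $g'$-minimizing geodesic, and let $\alpha$ and $\beta$ be its $g'$-unit covectors at the two ends. Every curve whose pair of endpoints is in $\Sigma$ has $g'$-length at least $1$. By the first variation formula, $(-\alpha,\beta)$ is therefore also conormal to $\Sigma$. The two conormals are proportional, and so $q(\varphi_1v)=q(v)$. Since $1\notin E(M)$, the function $q$ is constant along geodesics.

Let $c^2$ be the maximum of $q$, where $c>0$, and suppose that it is attained at $v$. Every tangent vector of $\gamma_v$ also maximizes $q$, so it is an eigenvector of $A$ with eigenvalue $c^2$. Hence $\gamma_v|_{[0,1]}$ has $g'$-length $1/c$. Its endpoints are at $d'$-distance $1$, so $c\le1$. This says that $g'\ge g$ everywhere.

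Finally, let $v\in SM$ be arbitrary. A $g'$-minimizing geodesic from $\gamma_v(0)$ to $\gamma_v(1)$ has $g'$-length $1$, and so it has $g$-length at most $1$. It is therefore a reparametrization of $\gamma_v|_{[0,1]}$, and the two lengths agree. As $g'\ge g$, this forces $g'(v,v)=1$. Thus $g'=g$.

\smallskip
(2) Since $1<\conv(M)$, the Sphere Intersections Theorem of \cite{ms} states that $S(x)\cap S(y)\ne\emptyset$ if and only if $d(x,y)\le2$. So $f$ preserves the relation $d\le2$ in both directions. As $2<\inj(M)$, it is a homeomorphism. It maps $S(x)$ onto $S(f(x))$. Hence it maps $B(x)$, which is the component of $x$ in $M\setminus S(x)$, onto $B(f(x))$. Now (1) applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{two}]
Let $V\subseteq M$ and $W\subseteq N$ be the vertex sets, and let $\theta\colon V\to W$ be an isomorphism. By Lemma~\ref{iso}, $\theta$ is a ball map. We have $\rad(M)\ge\inj(M)>1$. Also $\rad(N)>1$. Otherwise general position would give a cofinite small subset of $W$, hence one of $V$, and $M$ would be a closed unit ball.

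By Lemma~\ref{centre}, $\core(M)=M$. So Lemma~\ref{induced} gives a homeomorphism $f=\hat\theta$ from $M$ onto $\core(N)$. By Lemma~\ref{interior} its image has non-empty interior, so $N$ has dimension $n$. The image is compact, and it is open by invariance of domain. Hence $\core(N)=N$.

Let $x\in V$. The neighbours of $\theta x$ are dense in $B(\theta x)$, and by \eqref{eq:induced} they lie in $\cB(f(x))$. So $\cB(\theta x)\subseteq\cB(f(x))$. As $\theta x\in\core(N)$, Lemma~\ref{centre} gives $\theta x=f(x)$. Thus $f$ extends $\theta$.

By \eqref{eq:induced}, density and continuity, $d(x,y)\le1$ implies $d(f(x),f(y))\le1$. The converse follows in the same way from $\theta^{-1}$. By Theorem~\ref{three}, $f$ is an isometry.
\end{proof}

Combining Theorem~\ref{two} with Theorem~\ref{random} and Lemma~\ref{typical} gives the Riemannian counterpart of the non-isomorphism theorem of \cite{bjq}.

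\begin{corollary}
Let $M$ and $\delta$ be as in Theorem~\ref{two}, and let $N$ be a Riemannian manifold that is not isometric to $M$. Sample $V\subseteq M$ and $W\subseteq N$ from absolutely continuous, fully supported measures. Then for all $p,p'\in(0,1)$, and under any coupling, $\LARG(V,\delta,p)$ and $\LARG(W,\delta,p')$ are almost surely non-isomorphic.
\end{corollary}

Three questions remain open. First, can $E(M)$ be removed from Theorems~\ref{two} and~\ref{three}? The round sphere shows that this set can be non-empty, but we know of no case in which the conclusion of either theorem fails at one of its elements. Second, does Theorem~\ref{two} hold for every non-compact manifold when $\delta$ is a small fixed fraction of the convexity radius? The proof of Theorem~\ref{periodic} relies on integrating over all of $SM$. Third, how much of $M$ does the graph determine when $\inj(M)\le\delta<\rad(M)$?

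\begin{thebibliography}{99}

\bibitem{and} P.~D. Andreev, A.~D.~Alexandrov's problem for CAT(0)-spaces, \emph{Siberian Math. J.} \textbf{47} (2006), 1--17.

\bibitem{as} O. Angel and Y. Spinka, Geometric random graphs on circles, arXiv:1912.06770.

\bibitem{bbglw} P. Balister, B. Bollob\'as, K. Gunderson, I. Leader and M. Walters, Random geometric graphs and isometries of normed spaces, arXiv:1504.05324.

\bibitem{bwz} J. Balogh, M. Walters and A. Zs\'ak, Random geometric graphs in reflexive Banach spaces, arXiv:2409.04237.

\bibitem{bq} F.~S. Beckman and D.~A. Quarles, On isometries of Euclidean spaces, \emph{Proc. Amer. Math. Soc.} \textbf{4} (1953), 810--815.

\bibitem{bkz} O. Ben-Neria, I. Kaplan and T. Zou, The model theory of geometric random graphs, arXiv:2303.11292.

\bibitem{ber} V.~N. Berestovski\u{\i}, Isometries in Aleksandrov spaces of curvature bounded above, \emph{Illinois J. Math.} \textbf{46} (2002), 645--656.

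\bibitem{bm} S. Bochner and D. Montgomery, Locally compact groups of differentiable transformations, \emph{Ann. of Math.} \textbf{47} (1946), 639--653.

\bibitem{bj} A. Bonato and J. Janssen, Infinite random geometric graphs, \emph{Ann. Comb.} \textbf{15} (2011), 597--617.

\bibitem{bjq} A. Bonato, J. Janssen and A. Quas, Geometric random graphs and Rado sets in sequence spaces, arXiv:1610.02381.

\bibitem{bjq2} A. Bonato, J. Janssen and A. Quas, Geometric random graphs and Rado sets of continuous functions, arXiv:1803.00122.

\bibitem{dib} J. Dibble, The convexity radius of a Riemannian manifold, arXiv:1412.0341.

\bibitem{er} P. Erd\H{o}s and A. R\'enyi, Asymmetric graphs, \emph{Acta Math. Acad. Sci. Hungar.} \textbf{14} (1963), 295--315.

\bibitem{hjm} H. Huang, P. Jiradilok and E. Mossel, Reconstructing Riemannian metrics from random geometric graphs, arXiv:2511.05434.

\bibitem{ms} M. Mainkar and B. Schmidt, Preserve one, preserve all, arXiv:1909.05276.

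\bibitem{myers} S.~B. Myers and N.~E. Steenrod, The group of isometries of a Riemannian manifold, \emph{Ann. of Math.} \textbf{40} (1939), 400--416.

\bibitem{pat} G.~P. Paternain, \emph{Geodesic Flows}, Birkh\"auser, 1999.

\bibitem{psu} G.~P. Paternain, M. Salo and G. Uhlmann, \emph{Geometric Inverse Problems, with Emphasis on Two Dimensions}, Cambridge University Press, 2023.

\bibitem{wtl} R. Wang, L. Tang and J. Luo, Step-isometries on Banach spaces, arXiv:2611.09463.

\end{thebibliography}

\end{document}
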